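\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\So}{\overline S}
\newcommand{\Vo}{\overline V}
\newcommand{\wh}{\widehat}
\newcommand{\ct}{\widetilde c}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A martingale proof of the functional limit theorems for edge counts in dynamic random connection hypergraphs}
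\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirsch, Jahnel and Juh\'asz proved a Gaussian and a stable functional limit theorem for the edge count of a dynamic random connection hypergraph. We give a short proof of both. The edge count and the rate at which edges are created combine into two exact martingales, so Doob's inequalities reduce all pathwise estimates to first and second moments at fixed times. The Gaussian limit then follows from the classical central limit theorem, and the stable limit from an exact rescaling of the vertex process. The proof also enlarges the parameter ranges. The Gaussian theorem extends from $\g,\g'<1/4$ to $\g,\g'<1/2$, and the stable theorem for $\g>1/2$ extends from $\g'<1/4$ to $\g'<\g$.
\end{abstract}

\maketitle

\subsection*{Keywords} Poisson point process; random hypergraph; functional limit theorem; martingale; stable process

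\section{Introduction}\label{sec:intro}

Large networks typically contain hubs and show strong clustering. Spatial models with heavy-tailed vertex weights, such as the age-dependent random connection model \cite{GGLM}, reproduce both features. To describe interactions among more than two nodes, Brun, Hirsch, Juh\'asz and Otto \cite{BHJO} passed to a bipartite version, the \emph{random connection hypergraph}, in which a second Poisson process represents the hyperedges. Hirsch, Jahnel and Juh\'asz \cite{HJJ} then let this model evolve. Its vertices are born, collect edges, and die after an exponential time.

Functional central limit theorems are known for several evolving random structures, among them dynamic clique complexes \cite{TYA}, spatial birth-death processes \cite{OBA} and a dynamic random connection model \cite{HKMO}. What distinguishes the model of \cite{HJJ} is that hubs can change the type of the limit. Two exponents $\g$ and $\g'$ govern the tails of the degrees of vertices and hyperedges. By \cite[Theorems 2.4 and 2.6]{HJJ}, the normalized edge count converges to a Gaussian process if $\g,\g'<1/4$, and to a stable process if $\g>1/2$ and $\g'<1/4$.

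The proofs in \cite{HJJ}, which are the only ones we know, are long. The Gaussian case uses Malliavin--Stein bounds, a decomposition into monotone processes, and fourth-order cumulant estimates. The stable case has five approximation steps. They involve a second cumulant analysis, convergence of point processes, and continuity of a summation functional in the Skorokhod topology.

Our proof needs none of these tools. Let $S$ be the edge count, let $V$ be the rate at which edges are created, and let hats denote centering. Since lifetimes are memoryless,
\[
 \e^{t}\,\wh V(t)\qquad\text{and}\qquad \e^{t}\bigl(\wh S(t)-t\wh V(t)\bigr)
\]
are martingales. So is $\e^t(S(t)-T(t))$, where $T$ is the conditional mean of $S$ given the vertices. In the Gaussian case, this makes tightness a consequence of finite-dimensional convergence. In the stable case, it shows that $S-T$ is uniformly negligible. The rescaled process $T$ needs no further approximation, because it has exactly the law of a truncation of the limit.

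Several ingredients come from earlier work. The replacement of degrees by their conditional means is taken from \cite{HJJ}, where Doob's inequality is also applied to single degrees and to one of the monotone parts. Martingale representations are a standard tool for infinite-server queues \cite{PTW}. That finite-dimensional convergence of martingales can imply tightness is due to Loynes \cite{Loynes} and Aldous \cite{Aldous}, see also \cite{Pratelli}; we prove the easy case that we need. Our cutting of the window is Bernstein's blocking method, and our rescaling is a Poisson form of the series representation of stable laws \cite{LWZ}. The contributions of this paper are the following.
\begin{enumerate}
\item We identify the martingales above and derive both limit theorems from them, without using any result of \cite{HJJ}.
\item We obtain the Gaussian limit for all $\g,\g'<1/2$. This confirms the conjecture in \cite[Remark 2.5]{HJJ}. We also correct one constant in the limiting covariance.
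\item We obtain the stable limit for all $\g>1/2$ and $\g'<\g$.
\end{enumerate}

Section~\ref{sec:model} contains the model and the statements. Sections~\ref{sec:fidi}, \ref{sec:normal} and~\ref{sec:stable} treat the finite-dimensional, the functional Gaussian and the stable limit, respectively. The four lemmas used there are proved in Section~\ref{sec:lemmas}.

\section{Model and main results}\label{sec:model}

Fix $\beta>0$ and $\g,\g'\in(0,1)$, and put $\Sp:=\R\times(0,1]$. The \emph{vertices} $P=(X,U,B,L)$ form a Poisson process $\PP$ on $\Sp\times\R\times\R_+$ with intensity $\dd x\dd u\dd b\;\e^{-\ell}\dd\ell$. The coordinates are the position, mark, birth time and lifetime, and $P$ is \emph{alive} at time $t$ if $B\le t<B+L$. The \emph{interactions} $P'=(Z,W,R)$ form an independent Poisson process $\PP'$ on $\Sp\times\R$ with Lebesgue intensity. A vertex is joined to each interaction that occurs during its life and satisfies $(X,U,Z,W)\in\EE$, where
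\[
 \EE:=\bigl\{(x,u,z,w)\in\Sp^2\colon |x-z|\le\beta u^{-\g}w^{-\g'}\bigr\}.
\]
The sections of $\EE$ at a fixed $(x,u)$ and at a fixed $(z,w)$ have areas
\[
 f(u):=\ct\,u^{-\g}\quad\text{with }\ct:=\frac{2\beta}{1-\g'},\qquad\text{and}\qquad g(w):=\frac{2\beta}{1-\g}\,w^{-\g'}.
\]
For real $n\ge1$, let $A_n:=\EE\cap\{0\le x\le n\}$. The \emph{edge count} and the \emph{edge creation rate} in the window $[0,n]$ are
\begin{align*}
 S_n(t)&:=\sum_{P\in\PP}\sum_{P'\in\PP'}\one\{(X,U,Z,W)\in A_n\}\,\one\{B\le R\le t<B+L\},\\
 V_n(t)&:=\sum_{P\in\PP}f(U)\,\one\{0\le X\le n\}\,\one\{B\le t<B+L\}.
\end{align*}
We write $\wh Y:=Y-\E Y$ for any integrable $Y$, and set
\[
 \So_n:=n^{-\max\{\g,1/2\}}\,\wh S_n,\qquad \Vo_n:=n^{-\max\{\g,1/2\}}\,\wh V_n .
\]
The space $D:=D([0,1],\R)$ carries the Skorokhod $J_1$ topology, and $\|\cdot\|$ is the supremum norm on $[0,1]$. Finally, let $c_1:=\int_0^1f=\int_0^1g=\ct/(1-\g)$ and, if $\g,\g'<1/2$,
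\[
 c_2:=\int_0^1f^2=\frac{(2\beta)^2}{(1-2\g)(1-\g')^2},\qquad
 c_3:=\int_0^1g^2=\frac{(2\beta)^2}{(1-\g)^2(1-2\g')} .
\]

We start with the light-tailed regime.

\begin{proposition}[Multivariate normal limit]\label{prop:fidi}
Let $\g,\g'<1/2$. As $n\to\infty$, the finite-dimensional distributions of $(\So_n,\Vo_n)$ converge to centered normal distributions, and the covariances converge to those of the limit. Moreover,
\begin{equation}\label{eq:cov}
 \lim_{n\to\infty}\Cov\bigl(\So_n(s),\So_n(t)\bigr)=\bigl(c_1+\tfrac12c_3+c_2(2+|t-s|)\bigr)\e^{-|t-s|}.
\end{equation}
\end{proposition}

\begin{theorem}[Functional normal limit]\label{thm:normal}
Let $\g,\g'<1/2$. Then $\So_n$ converges weakly in $D$ to the continuous centered Gaussian process with covariance \eqref{eq:cov}.
\end{theorem}

For the heavy-tailed regime, define a measure $\nu$ on $(0,\infty)$ by $\nu([a,\infty)):=(\ct/a)^{1/\g}$. Let $\PP_\infty$ be a Poisson process on $(0,\infty)\times\R\times\R_+$ with intensity $\nu(\mathrm dj)\dd b\;\e^{-\ell}\dd\ell$, and put
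\[
 S^*_\eps(t):=\sum_{(J,B,L)\in\PP_\infty}J\,(t-B)\,\one\{J\ge\ct\eps^\g\}\,\one\{B\le t<B+L\},\qquad \So^*_\eps:=S^*_\eps-\E S^*_\eps .
\]

\begin{theorem}[Functional stable limit]\label{thm:stable}
Let $\g>1/2$ and $\g'<\g$. Almost surely, $\So^*_\eps$ converges uniformly on $[0,1]$ to a process $\So\in D$ as $\eps\downarrow0$. Moreover, $\So_n$ converges weakly in $D$ to $\So$.
\end{theorem}

The limit is stable with index $1/\g$. Indeed, $k\nu$ is the image of $\nu$ under $j\mapsto k^\g j$, so a sum of $k$ independent copies of $\So^*_\eps$ has the law of $k^\g\So^*_{\eps/k}$.

\begin{remark}[Comparison with the original statements]
Our statements differ from the July 2025 version of \cite{HJJ} in three details besides the parameter ranges.
\begin{itemize}
\item The covariance printed there has $c_3$ in place of $c_3/2$. The missing factor is $\int_{-\infty}^t\e^{-2(t-r)}\dd r=1/2$, see Lemma~\ref{lem:moments}. It does appear in the proof of \cite[Lemma 3.1]{HJJ}.
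\item We write $t<B+L$ instead of $t\le B+L$, so that paths lie in $D$. This changes the processes only at death times.
\item The centering is $\E S^*_\eps(t)=c_1\eps^{\g-1}$, as in \cite[Lemma 7.8]{HJJ}. The value printed after \cite[(2.3)]{HJJ} belongs to the cutoff $J\ge\eps$.
\end{itemize}
\end{remark}

We use the classical central limit theorem and the basic facts on Poisson processes \cite{LP}. These are the mapping and marking theorems, and the formulas $\E\sum\phi=\int\phi$ and $\Cov(\sum\phi,\sum\psi)=\int\phi\psi$ for sums over the points. Beyond that, we need only three textbook results.
\begin{itemize}
\item \textbf{Doob's inequalities} \cite[Theorem 1.3.8]{KS}. A nonnegative right-continuous submartingale $Y$ on $[a,b]$ satisfies $\lambda\,\Prob(\sup Y>\lambda)\le\E Y(b)$ and $\E\sup Y^2\le4\,\E Y(b)^2$.
\item \textbf{Approximation} \cite[Theorem 4.2]{Bil}. In a separable metric space with metric $\rho$, suppose that $Y_{n,K}\Rightarrow Y_K$ as $n\to\infty$ and $Y_K\Rightarrow Y$ as $K\to\infty$. If $\lim_K\limsup_n\Prob(\rho(Y_n,Y_{n,K})>\eps)=0$ for all $\eps>0$, then $Y_n\Rightarrow Y$.
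\item \textbf{Convergence in $D$} \cite[Theorems 15.1 and 15.5]{Bil}. Put $\omega(y,\delta):=\sup_{|t-s|\le\delta}|y(t)-y(s)|$. Suppose that the finite-dimensional distributions of $Y_n\in D$ converge and that
\begin{equation}\label{eq:modulus}
 \lim_{\delta\downarrow0}\limsup_{n\to\infty}\Prob\bigl(\omega(Y_n,\delta)>\eps\bigr)=0\qquad\text{for all }\eps>0 .
\end{equation}
Then $Y_n$ converges weakly in $D$ to a continuous process with the limiting finite-dimensional distributions.
\end{itemize}

\section{Proof of Proposition~\ref{prop:fidi}}\label{sec:fidi}

All our estimates concern counts of edges whose spatial coordinates lie in a given Borel set $A\subseteq A_n$. Let $|A|$ be its Lebesgue measure, let $f_A(x,u)$ and $g_A(z,w)$ be the areas of its sections, and put
\[
 q(A):=\bigl(|A|,\ \|f_A\|_2^2,\ \|g_A\|_2^2\bigr),
\]
with norms in $L^2(\Sp)$. Define
\begin{align*}
 S_A(t)&:=\sum_{P\in\PP}\sum_{P'\in\PP'}\one\{(X,U,Z,W)\in A\}\,\one\{B\le R\le t<B+L\},\\
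 T_A(t)&:=\sum_{P\in\PP}f_A(X,U)\,(t-B)\,\one\{B\le t<B+L\},\\
 V_A(t)&:=\sum_{P\in\PP}f_A(X,U)\,\one\{B\le t<B+L\}.
\end{align*}
These processes are additive in $A$, and $S_n=S_{A_n}$, $V_n=V_{A_n}$. Their paths are c\`adl\`ag, because only finitely many vertices in the window are alive during a bounded time interval and each has finitely many edges.

The next three lemmas are proved in Section~\ref{sec:lemmas}. Unless stated otherwise, they hold for all $\g,\g'\in(0,1)$.

\begin{lemma}[Moments at a fixed time]\label{lem:moments}
For every $t\in\R$, the variables $S_A(t)$, $T_A(t)$ and $V_A(t)$ have mean $|A|$, and
\[
 \E[S_A(t)\mid\PP]=T_A(t),\qquad \E\bigl[(S_A(t)-T_A(t))^2\bigr]=|A|+\tfrac12\|g_A\|_2^2 .
\]
If $\|f_A\|_2<\infty$, then $\Var V_A(t)=\Cov(V_A(t),T_A(t))=\|f_A\|_2^2$ and $\Var T_A(t)=2\|f_A\|_2^2$.
\end{lemma}

\begin{lemma}[Martingales]\label{lem:mart}
There is a filtration $(\FF_t)_{t\in\R}$ such that, for $s\in\R$, $h\ge0$ and $Y\in\{S_A,T_A\}$,
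\begin{equation}\label{eq:cond}
 \E[\wh V_A(s+h)\mid\FF_s]=\e^{-h}\wh V_A(s),\qquad
 \E[\wh Y(s+h)\mid\FF_s]=\e^{-h}\bigl(\wh Y(s)+h\wh V_A(s)\bigr).
\end{equation}
The processes $\e^t\wh V_A(t)$, $\e^t(\wh Y(t)-t\wh V_A(t))$ and $\e^t(S_A(t)-T_A(t))$ are $(\FF_t)$-martingales.
\end{lemma}

Inequalities between vectors are meant componentwise. We write $\mathbf c:=(c_1,c_2,c_3)$, and $Q_K:=\EE\cap\{x,z\in[0,K)\}$ for $K\ge1$.

\begin{lemma}[Spatial integrals]\label{lem:space}
We have $f_{A_n}(x,u)=f(u)\one\{0\le x\le n\}$ and
\[
 \int_\R g_{A_n}(z,w)\dd z=n\,g(w),\qquad\int_\R g_{A_n}(z,w)^2\dd z\le n\,g(w)^2 .
\]
If $\g,\g'<1/2$, then $q(A_n)\le n\mathbf c$, and $q(Q_K)/K\to\mathbf c$ as $K\to\infty$.
\end{lemma}

For the rest of this section, let $\g,\g'<1/2$. By Lemma~\ref{lem:moments}, $S_A(t)-T_A(t)$ is orthogonal to all square-integrable functions of $\PP$. Hence
\begin{equation}\label{eq:var}
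 \Var S_A(t)=|A|+2\|f_A\|_2^2+\tfrac12\|g_A\|_2^2,\qquad \Cov(S_A(t),V_A(t))=\Var V_A(t)=\|f_A\|_2^2 .
\end{equation}
Together with \eqref{eq:cond}, this shows that every covariance between values of $S_A$ and $V_A$ is a linear function of $q(A)$, with coefficients depending only on the two times. In particular,
\begin{equation}\label{eq:covA}
 \Cov\bigl(S_A(s),S_A(s+h)\bigr)=\bigl(|A|+\tfrac12\|g_A\|_2^2+(2+h)\|f_A\|_2^2\bigr)\e^{-h}.
\end{equation}

Fix times $t_1,\dots,t_k$ and real coefficients $\alpha_i,\alpha_i'$, and put
\[
 Y_A:=\sum_{i\le k}\bigl(\alpha_i\wh S_A(t_i)+\alpha_i'\wh V_A(t_i)\bigr).
\]
Then $\Var Y_A=\Lambda(q(A))$ for a linear form $\Lambda$ on $\R^3$ that does not depend on $A$.

We cut the window into blocks of length $K$ and keep only the edges inside a block. That is, let $A_{n,K}\subseteq A_n$ be the union of the translates of $Q_K$ by $iK$ in both $x$ and $z$, for $0\le i<\lfloor n/K\rfloor$. Different blocks involve disjoint parts of $\PP$ and of $\PP'$. So $q(A_{n,K})=\lfloor n/K\rfloor q(Q_K)$, and $Y_{A_{n,K}}$ is a sum of $\lfloor n/K\rfloor$ independent copies of $Y_{Q_K}$. By the central limit theorem,
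\[
 n^{-1/2}\,Y_{A_{n,K}}\Rightarrow\mathcal N\bigl(0,\Lambda(q(Q_K)/K)\bigr)\qquad\text{as }n\to\infty,
\]
and by Lemma~\ref{lem:space} the variance on the right tends to $\Lambda(\mathbf c)$ as $K\to\infty$.

It remains to control the discarded edges. Sections are additive in the set, and $(a-b)^2\le a^2-b^2$ for $0\le b\le a$. Therefore
\[
 0\le q(A_n\setminus A_{n,K})\le q(A_n)-q(A_{n,K})\le n\mathbf c-\lfloor n/K\rfloor\,q(Q_K).
\]
Divided by $n$, the right-hand side tends to $0$ when first $n\to\infty$ and then $K\to\infty$. It follows that $q(A_n)/n\to\mathbf c$ and
\[
 \lim_{K\to\infty}\limsup_{n\to\infty}n^{-1}\Var\bigl(Y_{A_n}-Y_{A_{n,K}}\bigr)
 =\lim_{K\to\infty}\limsup_{n\to\infty}\Lambda\bigl(q(A_n\setminus A_{n,K})/n\bigr)=0 .
\]
Chebyshev's inequality and the approximation theorem give $n^{-1/2}Y_{A_n}\Rightarrow\mathcal N(0,\Lambda(\mathbf c))$, and also $n^{-1}\Var Y_{A_n}\to\Lambda(\mathbf c)$. The Cram\'er--Wold device and \eqref{eq:covA} complete the proof. \qed

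\section{Proof of Theorem~\ref{thm:normal}}\label{sec:normal}

By Proposition~\ref{prop:fidi}, we only have to verify \eqref{eq:modulus} for $\So_n$. We use the following simple case of the Loynes--Aldous principle, proved in Section~\ref{sec:lemmas}.

\begin{lemma}[Martingales with asymptotically normal increments]\label{lem:tight}
Let $M_n$ be c\`adl\`ag martingales on $[0,1]$, and let $C<\infty$. Suppose that, for all $s<t$, the increment $M_n(t)-M_n(s)$ has second moment at most $C(t-s)$ and converges in distribution to a centered normal variable. Then $M_n$ satisfies \eqref{eq:modulus}.
\end{lemma}

By Lemma~\ref{lem:mart}, the processes
\[
 M_n(t):=\e^t\bigl(\So_n(t)-t\Vo_n(t)\bigr)\qquad\text{and}\qquad N_n(t):=\e^t\,\Vo_n(t)
\]
are martingales. Their increments are asymptotically centered normal by Proposition~\ref{prop:fidi}. By \eqref{eq:var},
\[
 \E M_n(t)^2=\frac{\e^{2t}}n\Bigl(|A_n|+\tfrac12\|g_{A_n}\|_2^2+(2-2t+t^2)\|f_{A_n}\|_2^2\Bigr),\qquad
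 \E N_n(t)^2=\frac{\e^{2t}}n\|f_{A_n}\|_2^2 .
\]
Since $q(A_n)\le n\mathbf c$, these functions of $t\in[0,1]$ are bounded and Lipschitz, uniformly in $n$. Martingale increments are orthogonal, so Lemma~\ref{lem:tight} applies to both $M_n$ and $N_n$. Moreover, $\E\|M_n\|^2$ and $\E\|N_n\|^2$ are bounded by Doob's inequality.

Now $\So_n(t)=\e^{-t}M_n(t)+t\e^{-t}N_n(t)$. On $[0,1]$, both coefficients are $1$-Lipschitz and bounded by $1$. Thus
\[
 \omega(\So_n,\delta)\le\omega(M_n,\delta)+\omega(N_n,\delta)+\delta\bigl(\|M_n\|+\|N_n\|\bigr),
\]
and \eqref{eq:modulus} follows. \qed

\section{Proof of Theorem~\ref{thm:stable}}\label{sec:stable}

Let $\g>1/2$ and $\g'<\g$. Since $S_n$ and $T_{A_n}$ have the same mean,
\begin{equation}\label{eq:split}
 \So_n=n^{-\g}\,\wh T_{A_n}+n^{-\g}\,(S_n-T_{A_n}).
\end{equation}
Step~1 identifies the law of the first term, Step~2 shows that it converges, and Step~3 shows that the second term is negligible.

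\medskip\noindent\textbf{Step 1: Exact rescaling.}
Send each vertex with $0\le X\le n$ to $(J,B,L)$, where $J:=n^{-\g}f(U)=\ct\,(nU)^{-\g}$. For $a>0$,
\[
 \bigl|\{(x,u)\in[0,n]\times(0,1]\colon\ct\,(nu)^{-\g}\ge a\}\bigr|=\min\{n,\nu([a,\infty))\},
\]
and $\nu([\ct n^{-\g},\infty))=n$. By the mapping theorem, the image has the law of $\PP_\infty\cap\{J\ge\ct n^{-\g}\}$. The condition $U>m/n$ becomes $J<\ct m^{-\g}$. Hence, as processes and for $1\le m\le n$,
\begin{equation}\label{eq:law}
 n^{-\g}\,T_{A_n}\overset d=S^*_{1/n}\qquad\text{and}\qquad
 n^{-\g}\,T_{A_n\cap\{u>m/n\}}\overset d=S^*_{1/n}-S^*_{1/m}.
\end{equation}
In particular, $\E S^*_{1/n}(t)=c_1n^{1-\g}$.

\medskip\noindent\textbf{Step 2: Existence of the limit.}
Let $A\subseteq A_n$ with $\|f_A\|_2<\infty$. On $[0,1]$, the process $|\wh T_A(t)|$ is at most the sum of the absolute values of the martingales $\e^t(\wh T_A(t)-t\wh V_A(t))$ and $\e^t\wh V_A(t)$. By Lemma~\ref{lem:moments}, both have second moment $\e^2\|f_A\|_2^2$ at $t=1$. So Doob's inequality gives $\E\|\wh T_A\|^2\le16\e^2\|f_A\|_2^2$.

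Fix $m\ge1$ and put $\Delta_n:=\So^*_{1/n}-\So^*_{1/m}$ for $n\ge m$. Taking $A=A_n\cap\{u>m/n\}$ and using \eqref{eq:law}, we obtain
\[
 \E\|\Delta_n\|^2\le16\e^2\,\ct^{\,2}\,n^{1-2\g}\int_{m/n}^1u^{-2\g}\dd u\le C\,m^{1-2\g},\qquad C:=\frac{16\e^2\,\ct^{\,2}}{2\g-1}.
\]
As a function of $n$, each $\Delta_n(t)$ is a martingale for the filtration generated by $\PP_\infty\cap\{J\ge\ct n^{-\g}\}$, because its increments are centered and come from disjoint parts of $\PP_\infty$. Taking the supremum over rational $t$ shows that $n\mapsto\|\Delta_n\|$ is a submartingale. It is right-continuous, since $n\mapsto S^*_{1/n}$ is a right-continuous step function with values in $D$ and its mean is continuous in $n$. A second application of Doob's inequality yields
\[
 \E\sup_{n,n'\ge m}\bigl\|\So^*_{1/n}-\So^*_{1/n'}\bigr\|^2\le4\,\E\sup_{n\ge m}\|\Delta_n\|^2\le16\,C\,m^{1-2\g}.
\]
The supremum on the left is nonincreasing in $m$ and $\g>1/2$, so it tends to $0$ almost surely. Since $D$ is complete under $\|\cdot\|$, the uniform limit $\So=\lim_{\eps\downarrow0}\So^*_\eps$ exists almost surely and lies in $D$. By \eqref{eq:law}, $n^{-\g}\wh T_{A_n}\Rightarrow\So$ in $D$.

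\medskip\noindent\textbf{Step 3: The remainder is negligible.}
Choose $\theta$ with $\max\{\g',1/2\}<\theta<\g$, and split $A_n$ into $A':=A_n\cap\{w\ge1/n\}$ and $A'':=A_n\cap\{w<1/n\}$. By Lemma~\ref{lem:space},
\[
 |A'|\le c_1n,\qquad\|g_{A'}\|_2^2\le n\int_{1/n}^1g^2=O(n^{2\theta}),\qquad|A''|=n\int_0^{1/n}g=c_1n^{\g'} .
\]
We apply Lemma~\ref{lem:moments}, using the second moment for $A'$ and the first moment for $A''$. This gives
\[
 \E\bigl|S_n(1)-T_{A_n}(1)\bigr|\le\bigl(|A'|+\tfrac12\|g_{A'}\|_2^2\bigr)^{1/2}+2|A''|=O(n^\theta).
\]
Since $\e^t(S_n(t)-T_{A_n}(t))$ is a martingale, Doob's inequality shows that, for every $\eps>0$,
\[
 \Prob\bigl(\|S_n-T_{A_n}\|>\eps n^\g\bigr)\le\frac{\e}{\eps n^\g}\,\E\bigl|S_n(1)-T_{A_n}(1)\bigr|=O(n^{\theta-\g})\to0 .
\]
The Skorokhod distance is at most the uniform distance. Hence \eqref{eq:split} and Step~2 give $\So_n\Rightarrow\So$. \qed

\section{Proofs of the lemmas}\label{sec:lemmas}

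\begin{proof}[Proof of Lemma~\ref{lem:moments}]
For the vertices alive at time $t$, the triples $(X,U,t-B)$ form a Poisson process on $\Sp\times\R_+$ with intensity $\dd x\dd u\;\e^{-a}\dd a$. The variables $V_A(t)$ and $T_A(t)$ are the sums of $f_A(x,u)$ and $a f_A(x,u)$ over this process. Their means, variances and covariance follow from $\int f_A=|A|$ and $\int_0^\infty a^k\e^{-a}\dd a=k!$.

Next, write $S_A(t)=\sum_{P'\in\PP'}H(P')$, where $H(z,w,r)$ is the number of vertices with $(X,U,z,w)\in A$ and $B\le r\le t<B+L$. Given $\PP$, this sum has mean $\int H=T_A(t)$ and variance $\int H^2$. The variable $H(z,w,r)$ is Poisson with mean $\lambda(z,w,r)=g_A(z,w)\,\e^{-(t-r)}\one\{r\le t\}$. Therefore
\[
 \E\bigl[(S_A(t)-T_A(t))^2\bigr]=\int\E H^2=\int(\lambda+\lambda^2)=|A|+\tfrac12\|g_A\|_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mart}]
Let $\FF_s$ be generated by the interactions with $R\le s$, the vertices with $B+L\le s$, and the triples $(X,U,B)$ of the vertices alive at time $s$. These $\sigma$-fields increase with $s$, and $S_A$, $T_A$, $V_A$ are adapted.

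For the vertices alive at time $s$, the points $(X,U,B,B+L-s)$ form a Poisson process with the product intensity $\e^{-(s-b)}\one\{b\le s\}\dd x\dd u\dd b\;\e^{-\ell}\dd\ell$. So, given $\FF_s$, their residual lifetimes are independent standard exponential variables. The vertices born after $s$ and the interactions after $s$ are independent of these lifetimes and of $\FF_s$.

Consider a vertex alive at time $s$ that contributes $d$ edges to $S_A(s)$, and write $\phi:=f_A(X,U)$. Given $\FF_s$, it survives until time $s+h$ with probability $\e^{-h}$. Independently, the number of interactions in $(s,s+h]$ with $(X,U,Z,W)\in A$ has mean $h\phi$. Its conditional expected contributions to $V_A(s+h)$, $T_A(s+h)$ and $S_A(s+h)$ are therefore
\[
 \e^{-h}\phi,\qquad\e^{-h}\bigl((s-B)\phi+h\phi\bigr),\qquad\e^{-h}(d+h\phi).
\]
Vertices that have died by time $s$ contribute nothing. Vertices born after $s$ are joined only to interactions after $s$, so their total contribution is independent of $\FF_s$. Summing over all vertices gives \eqref{eq:cond} without the hats, up to deterministic additive constants. Centering removes these constants.

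The first identity in \eqref{eq:cond} says that $\e^t\wh V_A(t)$ is a martingale. With $t=s+h$, the two identities together give
\[
 \E\bigl[\e^t(\wh Y(t)-t\wh V_A(t))\bigm|\FF_s\bigr]=\e^s\bigl(\wh Y(s)+h\wh V_A(s)-t\wh V_A(s)\bigr)=\e^s\bigl(\wh Y(s)-s\wh V_A(s)\bigr).
\]
The difference of these martingales for $Y=S_A$ and $Y=T_A$ is $\e^t(S_A(t)-T_A(t))$, because $S_A$ and $T_A$ have the same mean.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:space}]
The formula for $f_{A_n}$ is the definition of $f$. By Fubini's theorem,
\[
 \int_\R g_{A_n}(z,w)\dd z=\int_0^n\!\!\int_0^12\beta u^{-\g}w^{-\g'}\dd u\dd x=n\,g(w).
\]
Since $g_{A_n}(z,w)\le g(w)$, the bound on the square follows. Integrating over the marks gives $q(A_n)\le n\mathbf c$.

For $y\in(0,1)$, the interval $[0,K)$ shifted by $-Ky$ increases to $\R$ as $K\to\infty$. Hence $f_{Q_K}(Ky,u)\uparrow f(u)$. By monotone convergence, for $k=1,2$,
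\[
 \frac1K\int_\Sp f_{Q_K}^k=\int_0^1\!\!\int_0^1f_{Q_K}(Ky,u)^k\dd u\dd y\longrightarrow\int_0^1f^k=c_k .
\]
The same argument for $g_{Q_K}$ gives $\|g_{Q_K}\|_2^2/K\to c_3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Fix $\eps>0$ and $s<t$. Let $\xi$ be the normal limit of $M_n(t)-M_n(s)$. By Fatou's lemma, $\E\xi^2\le C(t-s)$. Doob's inequality for the submartingale $r\mapsto(|M_n(r)-M_n(s)|-\eps)_+$ gives
\[
 \Prob\Bigl(\sup_{s\le r\le t}|M_n(r)-M_n(s)|>2\eps\Bigr)\le\eps^{-1}\,\E\bigl(|M_n(t)-M_n(s)|-\eps\bigr)_+ .
\]
The increments are bounded in $L^2$, hence uniformly integrable. So the right-hand side converges to
\[
 \eps^{-1}\,\E(|\xi|-\eps)_+\le\eps^{-4}\,\E\xi^4\le3C^2\eps^{-4}(t-s)^2 .
\]
Apply this to the $m$ intervals $[i/m,(i+1)/m]$, $0\le i<m$. If all $m$ suprema are at most $2\eps$, then $\omega(M_n,1/m)\le6\eps$. Consequently,
\[
 \limsup_{n\to\infty}\Prob\bigl(\omega(M_n,1/m)>6\eps\bigr)\le\frac{3C^2}{\eps^4m},
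\]
which tends to $0$ as $m\to\infty$.
\end{proof}

\end{document}
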